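\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pv}{\operatorname{pv}\!\!}

\title{\bf Superoscillations and the decay of vacuum entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Two distant regions are always entangled in the vacuum of a quantum field, and lattice computations have long indicated that, for massless fields, their logarithmic negativity decays exponentially with the distance. We find the exact law. For the free massless scalar field in any dimension, and two balls of radius $R$ with centers at distance $L$, the logarithmic negativity is asymptotic to $2\exp(-\pi aL/R)$, where $a$ is determined by an integral operator with a Bessel kernel. For interacting conformal fields we prove a lower bound of the same form, whose exponent depends only on a scaling dimension. The proofs regard the correlation between the balls as an infinite order differential operator, and, for the lower bound, apply it to superoscillating sequences.

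\section{Introduction}

The entanglement of the vacuum between separated regions has been studied rigorously since the work of Summers and Werner \cite{sw}; see \cite{hs} for a survey. Verch and Werner \cite{vew} showed that the partial transpose of the vacuum fails to be positive however far apart the regions are. This failure is measured by the logarithmic negativity $E_N$ of Vidal and Werner \cite{vw}, which bounds the distillable entanglement from above. The problem we study is to determine how $E_N$ decays when two balls of radius $R$ are moved to a large distance $L$.

Reznik, Retzker and Silman \cite{rrs} were the first to bring superoscillations to this problem. For a free field they obtained lower bounds of the form $\exp(-C(L/R)^p)$, with $p\geq2$. Lattice computations suggested that the truth is $\exp(-\beta_DL/2R)$, where $D$ is the number of space dimensions. Marcovitch, Retzker, Plenio and Reznik \cite{mrpr} proposed $\beta_1=2\sqrt2$, and Klco and Savage \cite{ks1}, \cite{ks2} estimated $\beta_D$ for $D\le3$. Calabrese, Cardy and Tonni \cite{cct} argued that the decay is faster than any power, so that it escapes the usual long distance expansion of conformal field theory. The closest analytic result is due to Arias, Huerta, Rotaru and Tonni \cite{ahrt}, who computed the negativity of the free chiral current on a line and derived its exponential decay. We know of no determination of the constants $\beta_D$, and of no exponential lower bound for $D\geq2$ or for a general interacting theory.

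We cast part of our argument in the language of the memoir \cite{acsst} of Aharonov, Colombo, Sabadini, Struppa and Tollaksen. The functions
\begin{equation}\label{proto}
\Big(\cos\frac xn+ia\sin\frac xn\Big)^n,\qquad a>1,
\end{equation}
have frequencies in $[-1,1]$ and nevertheless converge to $e^{iax}$. In \cite{acsst} such sequences are extended to entire functions with growth conditions, and a propagator is written as an operator of infinite order which is continuous on these functions, so that it commutes with the limit. Here the variable is the energy, the band limit is the size of the region, and the operator of infinite order is the correlation between the two regions. The problem becomes that of finding the cheapest superoscillation for which this correlation exceeds the local noise.

For $h>0$, let $a_h$ be the number $a$ for which the operator with kernel
$$
I_{2h-1}(2\sqrt{uv})
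$$
has norm one on $L^2(0,a)$, where $I_\nu$ is the modified Bessel function. A related equation, given in Section 6, defines $a_0$. We prove that for the free massless scalar field, in every dimension $D\geq1$,
\begin{equation}\label{law}
E_N=(2+o(1))\exp\big(-\pi a_{(D-1)/2}\,L/R\big),\qquad L/R\to\infty .
\end{equation}
Thus $\beta_D=2\pi a_{(D-1)/2}$. A numerical evaluation, which plays no role in the proofs, gives the following comparison.
\begin{center}
\begin{tabular}{l|ccc}
 & $D=1$ & $D=2$ & $D=3$\\ \hline
$2\pi a_{(D-1)/2}$ & $2.807$ & $5.240$ & $7.555$\\
lattice estimates \cite{ks1}, \cite{ks2} & $2.82(3)$ & $5.29(4)$ & $7.6(1)$
\end{tabular}
\end{center}
We also prove that $\beta_1<2\sqrt2$, and that every theory containing a scalar field of scaling dimension $\Delta$, free or not, satisfies
$$
E_N\geq\exp\big(-(\pi a_\Delta+o(1))L/R\big).
$$
For interacting theories we do not prove a matching upper bound, and we do not treat massive fields.

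\bigskip
\noindent{\bf Overview of the paper.}
\medskip

Section 2 contains the physical setting. In Section 3 we introduce the operator of infinite order and construct the superoscillating sequences. In Section 4 we use them to prove the lower bound for conformal fields. Section 5 proves \eqref{law} for $D\geq2$, and Section 6 deals with $D=1$.

\section{Physical motivations}

We write $x=(t,\mathbf x)\in\rr^{1+D}$ and $x\cdot y=-tt'+\mathbf x\cdot\mathbf y$ for $y=(t',\mathbf y)$. Let $e$ be a spatial unit vector and set
$$
\OO_r=\{|t|+|\mathbf x|<r\},\qquad \OO_\pm=\OO_R\pm\tfrac L2e .
$$
The double cones $\OO_\pm$ are the domains of dependence of the two balls. We keep $R$ fixed and define $r\in(0,1)$ by
\begin{equation}\label{r}
L/R=r+1/r .
\end{equation}
Thus $r\to0$ as $L\to\infty$, and we always assume $r\le1/20$. Let $\mathcal A_\pm$ be the commuting von Neumann algebras of observables in $\OO_\pm$, and let $\Omega$ be the vacuum.

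\begin{definition}\label{defEN}
A pair of unital completely positive maps $\Phi_\pm:M_n(\mathbb C)\to\mathcal A_\pm$ defines a density matrix $\varrho$ by
$$
\tr\varrho(X\otimes Y)=\langle\Omega,\Phi_+(X)\Phi_-(Y)\Omega\rangle .
$$
The {\em logarithmic negativity} is $E_N=\sup\log\|\varrho^T\|_1$, where $T$ is the transpose on the second factor and the supremum is over all $n$ and all such pairs.
\end{definition}

In other words, $E_N$ is the largest logarithmic negativity that two observers can extract from the vacuum by local operations. All logarithms are natural.

\begin{definition}\label{deffield}
A {\em field of dimension} $\Delta>0$ is a Hermitian, tempered Wightman field $\phi$ such that:
\begin{itemize}
\item[i)] $\langle\Omega,\phi(x)\phi(y)\Omega\rangle=[\,|\mathbf x-\mathbf y|^2-(t-t'-i0)^2]^{-\Delta}$;
\item[ii)] if $f$ is supported in $\OO_\pm$, then $\phi(f)$ has a closed extension, affiliated with $\mathcal A_\pm$, whose adjoint extends $\phi(\bar f)$.
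\end{itemize}
\end{definition}

Condition i) holds for a normalized scalar primary field in a conformal theory, and ii) is the usual link between fields and observables. For $D\geq2$ the free massless field is an example, with $\Delta=(D-1)/2$.

It is convenient to move both double cones to the origin. Let $c=R(1-r^2)/2r$ and set
$$
J(x)=\frac{2c}{(x+e)^2},\qquad \kappa_+(x)=J(x)(x+e)-ce .
$$
Let $\kappa_-$ be $\kappa_+$ followed by the reflection in the hyperplane orthogonal to $e$.

\begin{lemma}\label{conf}
The map $\kappa_\pm$ takes $\OO_r$ conformally onto $\OO_\pm$. If $\phi$ has dimension $\Delta$, then the fields $\phi_\pm(x)=J(x)^\Delta\phi(\kappa_\pm x)$, $x\in\OO_r$, have the same two-point function as $\phi$, and
\begin{equation}\label{cross}
\langle\Omega,\phi_+(x)\phi_-(y)\Omega\rangle=(1-2x\cdot y+x^2y^2)^{-\Delta}.
\end{equation}
\end{lemma}
\begin{proof}
The map $\kappa_+$ is an inversion followed by a translation, and it is regular on $\OO_r$. Hence
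$$
(\kappa_\pm x-\kappa_\pm y)^2=J(x)J(y)(x-y)^2 .
$$
It sends the tips $(\pm r,0)$ to $(\pm R,\frac L2e)$, so it preserves the time orientation and maps $\OO_r$ onto $\OO_+$. Since $2e\cdot\kappa_+x=J(x)(1-x^2)$, we also have
$$
(\kappa_+x-\kappa_-y)^2=J(x)J(y)\big[(x-y)^2+(1-x^2)(1-y^2)\big],
$$
and the bracket equals $1-2x\cdot y+x^2y^2$.
\end{proof}

\section{Superoscillating sequences and an operator of infinite order}

Fix $h>0$. Let $f$ be a smooth function on $\rr$ which vanishes outside $[-r,r]$. Its transform $F(E)=\int f(t)e^{iEt}dt$ is entire of exponential type at most $r$. The two-point functions of Lemma \ref{conf}, restricted to the time axis, lead to the following forms.

\begin{definition}
With $(2h)_k=\Gamma(2h+k)/\Gamma(2h)$, we set
\begin{align*}
Q_\pm(f)&=\iint\frac{\overline{f(t)}f(t')\,dt\,dt'}{[\pm i(t-t')+0]^{2h}}
=\frac1{\Gamma(2h)}\int_0^\infty|F(\pm E)|^2E^{2h-1}dE,\\
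B(f)&=\iint\frac{\overline{f(t)}f(t')\,dt\,dt'}{(1-tt')^{2h}}
=\sum_{k=0}^\infty\frac{(2h)_k}{k!}\,|F^{(k)}(0)|^2 .
\end{align*}
We denote by $B(f,g)$ the sesquilinear form associated with $B$.
\end{definition}

Thus $B$ is a differential operator of infinite order evaluated at the origin. It will measure the correlation, $Q_+$ the local noise, and $Q_-$ the size of the observable. We want $B(f)>Q_+(f)$ with $Q_-(f)$ as small as possible.

We use the variable $s$ given by $t=r\tanh s$, which is the modular parameter of the double cone \cite{hl}, and the classical formula
\begin{equation}\label{sech}
(\cosh s)^{-2h}=\int_\rr w_h(\omega)e^{-2i\omega s}d\omega,\qquad
w_h(\omega)=\frac{2^{2h}|\Gamma(h+i\omega)|^2}{2\pi\Gamma(2h)},
\end{equation}
valid for $|\operatorname{Im}s|<\pi/2$. Stirling's formula gives
\begin{equation}\label{stirling}
e^{\pi\omega}w_h(\omega)=\frac{2^{2h}}{\Gamma(2h)}\,\omega^{2h-1}\mathbf 1_{\omega>0}+\varepsilon_h(\omega),
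\end{equation}
where $\varepsilon_h(\omega)=O(\omega^{2h-3})$ as $\omega\to+\infty$, and $\varepsilon_h$ decays exponentially as $\omega\to-\infty$.

The role of the sequence \eqref{proto} is played by
$$
\EE_r(u,z)=(1+r^2z^2)^{-h}\exp\Big(\frac ur\arctan rz\Big),\qquad \EE_0(u,z)=e^{uz}.
$$
For $|z|\le2$ we have $|r^{-1}\arctan rz-z|\le3r^2$. Hence, for real $u$,
\begin{equation}\label{E}
|\EE_r(u,z)|\le(1-4r^2)^{-h}e^{3|u|},\qquad |\EE_r(u,z)-e^{uz}|\le C_hr^2e^{4|u|}.
\end{equation}
Let $v_r(u)\in\ell^2$ be the vector whose $k$-th entry is $\sqrt{k!/(2h)_k}$ times the $k$-th Taylor coefficient of $\EE_r(u,\cdot)$. Cauchy's estimates give
\begin{equation}\label{v}
\|v_r(u)-v_0(u)\|\le C_hr^2e^{4|u|},\qquad v_0(u)=\Big(\frac{u^k}{\sqrt{k!\,(2h)_k}}\Big)_{k\geq0}.
\end{equation}

\begin{lemma}\label{diag}
Set $\psi(s)=r^{1-h}(\cosh s)^{2h-2}f(r\tanh s)$ and $\xi(\omega)=\int\psi(s)e^{-2i\omega s}ds$. Then
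\begin{align}
Q_\pm(f)&=\int|\xi|^2e^{\mp\pi\omega}w_h\,d\omega,\label{Q}\\
\sum_{k=0}^\infty\frac{(2h)_k}{k!}F^{(k)}(0)(-z)^k&=r^h\int\xi(\omega)\,\EE_r(2r\omega,z)\,w_h\,d\omega,\qquad|z|\le2,\label{gen}\\
B(f)&=\Big\|r^h\int\xi(\omega)\,v_r(2r\omega)\,w_h\,d\omega\Big\|^2.\label{B}
\end{align}
\end{lemma}
\begin{proof}
We have $f\,dt=r^h(\cosh s)^{-2h}\psi\,ds$ and $t-t'=r\sinh(s-s')/(\cosh s\cosh s')$. In the new variable the kernel of $Q_\pm$ is therefore $[\pm i\sinh(s-s')+0]^{-2h}$. This is the boundary value of $(\cosh(s-s'+i\alpha))^{-2h}$ as $\alpha\to\pm\pi/2$, and \eqref{Q} follows from \eqref{sech}.

The left side of \eqref{gen} is
$$
\int f(t)(1+izt)^{-2h}dt=r^h\int\psi(s)(\cosh s+irz\sinh s)^{-2h}ds .
$$
Since $\cosh s+irz\sinh s=\sqrt{1+r^2z^2}\,\cosh(s+i\arctan rz)$, formula \eqref{sech} gives \eqref{gen}. Comparing Taylor coefficients, we obtain \eqref{B}.
\end{proof}

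\begin{remark}{\rm
The last integrand is a power of the same binomial as in \eqref{proto}, taken at an imaginary argument. The Taylor coefficients of $\EE_r$ are Meixner--Pollaczek polynomials. For $\zeta=0$, the operator $G_h(\zeta)$ of Section 5 is formally a product of modular operators and a power of $r$ raised to the conformal Hamiltonian. Products of this kind were studied in \cite{bdl}.}
\end{remark}

Let $d\mu=u^{2h-1}du/\Gamma(2h)$ on $(0,\infty)$, and consider the operator on $\ell^2$
$$
M_h(a)=\int_0^av_0v_0^T\,d\mu,\qquad
M_h(a)_{jk}=\frac{a^{2h+j+k}}{(2h+j+k)\sqrt{j!\,k!\,\Gamma(2h+j)\Gamma(2h+k)}}.
$$
By the power series of $I_{2h-1}$, it has the same nonzero eigenvalues as the kernel $I_{2h-1}(2\sqrt{uv})$ on $L^2(0,a)$. It is of trace class and has positive entries. Hence its largest eigenvalue is simple, and
\begin{equation}\label{mono}
\|M_h(\tau a)\|\geq\tau^{2h}\|M_h(a)\|,\qquad\tau\geq1 .
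\end{equation}
So there is a unique $a_h$ with $\|M_h(a_h)\|=1$. Since $I_\nu(x)$ is strictly decreasing in $\nu\geq0$ for $x>0$, the number $a_h$ is strictly increasing in $h\geq1/2$.

\begin{theorem}\label{super}
Let $b>a_h$. There are smooth functions $f_r$, vanishing outside $[-r,r]$, with the following properties as $r\to0$.
\begin{itemize}
\item[(1)] The transforms $F_r$ converge on compact sets to a nonconstant entire function, and $|F_r^{(k)}(0)|\le C(k+1)2^{-k}$.
\item[(2)] $B(f_r)$ and $Q_+(f_r)$ converge, and $\lim B(f_r)>\lim Q_+(f_r)$.
\item[(3)] $\|f_r^{(k)}\|_\infty\le C_kr^{-C_k}e^{\pi b/2r}$ for every $k$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\|M_h(b)\|>1$, there is a nonnegative $\chi\in C_c^\infty(0,b)$ with
\begin{equation}\label{chi}
\Big\|\int\chi v_0\,d\mu\Big\|^2>\int\chi^2d\mu .
\end{equation}
We define $f_r$ through Lemma \ref{diag}, by choosing
$$
\xi(\omega)=r^he^{\pi\omega}\chi_r(\omega),\qquad
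\chi_r(\omega)=\frac1{\sqrt\pi}\int\chi(2r\omega')e^{-(\omega-\omega')^2}d\omega'.
$$
Fourier inversion gives
$$
\psi(s)=\frac{r^h}\pi\,e^{(\pi+2is)^2/4}\int\chi(2r\omega)e^{(\pi+2is)\omega}d\omega .
$$
Each derivative of $\psi$ is therefore bounded by $e^{\pi b/2r}e^{-s^2}$ times a polynomial in $1/r$ and $|s|$. Since $d/dt=r^{-1}\cosh^2s\,d/ds$, the function $f_r$ extends smoothly by zero and satisfies (3).

Put $u=2r\omega$. The function $\chi_r(u/2r)$ converges uniformly to $\chi(u)$, with Gaussian decay at scale $r$ away from the support of $\chi$. By \eqref{stirling}, the density of $r^{2h}e^{\pi\omega}w_h\,d\omega$ in the variable $u$ converges to that of $\mu$, locally uniformly on $(0,\infty)$. Thus \eqref{Q}, \eqref{B} and \eqref{v} show that $B(f_r)$ and $Q_+(f_r)$ tend to the two sides of \eqref{chi}. This proves (2).

In the same way, by \eqref{E}, the series \eqref{gen} converges uniformly on $|z|\le2$ to $\int\chi e^{uz}d\mu$. Cauchy's estimates and the bound $k!/(2h)_k\le C(k+1)$ now give (1), the limit of $F_r$ being
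$$
\sum_{k=0}^\infty\frac{(-E)^k}{k!\,(2h)_k}\int\chi(u)u^k\,d\mu .
$$
\end{proof}

The bandwidth of $F_r$ tends to zero, while the limit is a superposition of Bessel functions which oscillates on the positive axis. The sequence is therefore superoscillating, and its price is the factor $e^{\pi b/2r}$ in (3).

\section{Conformal fields and superoscillations}

We need a quantitative form of the entanglement criterion of Hillery and Zubairy \cite{hz}. Its interest here is that it involves only two-point functions.

\begin{lemma}\label{HZ}
Let $X_\pm\in\mathcal A_\pm$ have norm at most $K$, and suppose that
$$
g=|\langle\Omega,X_+X_-\Omega\rangle|-\tfrac12\big(\|X_+\Omega\|^2+\|X_-\Omega\|^2\big)>0 .
$$
Then $E_N\geq\log(1+g/2K^2)$.
\end{lemma}
\begin{proof}
Set
$$
V_0^\pm=\frac1{\sqrt2},\qquad V_1^\pm=\frac{X_\pm}{\sqrt2K},\qquad
V_2^\pm=\Big(\frac{1-X_\pm^*X_\pm/K^2}2\Big)^{1/2}.
$$
The maps $\Phi_\pm(|i\rangle\langle j|)=(V_i^\pm)^*V_j^\pm$ on $M_3(\mathbb C)$ are unital and completely positive. Consider the principal submatrix of $\varrho^T$ for the vectors $|10\rangle$ and $|01\rangle$. Its diagonal entries are $\|X_\pm\Omega\|^2/4K^2$, and its other entries have modulus $|\langle\Omega,X_+X_-\Omega\rangle|/4K^2$. Hence $\varrho^T$ has an eigenvalue at most $-g/4K^2$. Since its trace is one, the statement follows.
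\end{proof}

\begin{theorem}\label{lower}
If the theory contains a field of dimension $\Delta$, then
$$
\liminf_{L\to\infty}\frac RL\log E_N\geq-\pi a_\Delta .
$$
\end{theorem}
\begin{proof}
Let $h=\Delta$ and $b>a_\Delta$. Let $f$ be the function of Theorem \ref{super} with $r$ replaced by $r-2r^2$. Let $\eta$ be a fixed smooth probability density in the unit ball, and put $\eta_r(\mathbf x)=r^{-2D}\eta(\mathbf x/r^2)$. The functions
$$
f_+(t,\mathbf x)=e^{-\pi b/2r}f(t)\eta_r(\mathbf x),\qquad
f_-(t,\mathbf x)=e^{-\pi b/2r}\,\overline{f(-t)}\,\eta_r(\mathbf x)
$$
are supported in $\OO_r$. Let $X_\pm$ be the closed extension of $\phi_\pm(f_\pm)$ given by Definition \ref{deffield}.

The transform of $\overline{f(-t)}$ is $\overline{F(E)}$, and averaging over spatial translations does not increase the norm. Lemma \ref{conf} therefore gives
$$
\|X_\pm\Omega\|^2\le e^{-\pi b/r}Q_+(f).
$$
The average of the kernel \eqref{cross} against $\eta_r(\mathbf x)\eta_r(\mathbf y)$ is holomorphic for $|t|,|t'|\le3/4$, and converges there uniformly to $(1+tt')^{-2h}$. Its Taylor coefficients thus differ from those of the limit by $o(1)(4/3)^{j+k}$. By Theorem \ref{super}(1), the moments of $f$ are $O((k+1)2^{-k})$, so we can pass to the limit in the series:
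$$
\langle X_+^*\Omega,X_-\Omega\rangle=e^{-\pi b/r}\big(B(f)+o(1)\big).
$$
By Theorem \ref{super}(2), there is $c_0>0$ such that, for large $L$,
\begin{equation}\label{gap}
|\langle X_+^*\Omega,X_-\Omega\rangle|-\tfrac12\big(\|X_+\Omega\|^2+\|X_-\Omega\|^2\big)\geq c_0e^{-\pi b/r}.
\end{equation}

It remains to make the operators bounded. By Theorem \ref{super}(3), every Schwartz seminorm of the test functions transported by $\kappa_\pm$ grows at most polynomially in $L$. Temperedness then gives, for $X=X_\pm$ and every $k$,
$$
\|(X^*X)^k\Omega\|+\|(XX^*)^k\Omega\|\le C_kL^{C_k}.
$$
Fix $\delta>0$, let $K=e^{\delta/r}$, and set
$$
X'=X\mathbf 1_{[0,K]}(|X|)\in\mathcal A_\pm,\qquad\text{so that}\quad (X')^*=X^*\mathbf 1_{[0,K]}(|X^*|).
$$
Then $\|X'\|\le K$ and $\|X'\Omega\|\le\|X\Omega\|$. The spectral theorem also gives
$$
\|(X-X')\Omega\|+\|(X^*-X'^*)\Omega\|\le K^{1-2k}C_kL^{C_k}.
$$
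If $(2k-1)\delta>\pi b$, then \eqref{gap} holds for $X'_\pm$, with $c_0/2$ in place of $c_0$, for large $L$. Lemma \ref{HZ} yields $E_N\geq c_1e^{-(\pi b+2\delta)/r}$ with $c_1>0$. We conclude by \eqref{r}, letting $\delta\to0$ and $b\to a_\Delta$.
\end{proof}

\section{The free field}

In this section $\phi$ is the free massless field, $D\geq2$ and $\Delta=(D-1)/2$. Consider the space of operators $X=X_++X_-$, where $X_\pm$ is the field smeared with a complex test function in $\OO_\pm$. On it we define the Hermitian forms
\begin{align*}
\Gamma(X)&=\|X\Omega\|^2+\|X^*\Omega\|^2,\\
\Sigma(X)&=\big(\|X_+^*\Omega\|^2-\|X_+\Omega\|^2\big)-\big(\|X_-^*\Omega\|^2-\|X_-\Omega\|^2\big).
\end{align*}
They are the covariance and the partially transposed commutator. For a Gaussian state of finitely many modes, Vidal and Werner \cite{vw} proved that
\begin{equation}\label{VW}
\log\|\varrho^T\|_1=\sum_j\log^+\lambda_j,
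\end{equation}
where the $\lambda_j$ are the positive eigenvalues of $\Sigma$ relative to $\Gamma$. We denote by $\ind H$ the supremum of the dimensions of the subspaces on which a form $H$ is positive definite.

\begin{lemma}\label{count}
For $0<\zeta<1$, let $\lambda=(1+\zeta)/(1-\zeta)$ and $N(\zeta)=\ind(\Sigma-\lambda\Gamma)$. Then $N$ is nonincreasing and
\begin{equation}\label{EN}
E_N=\int_0^1N(\zeta)\frac{2\,d\zeta}{1-\zeta^2}.
\end{equation}
\end{lemma}
\begin{proof}
The algebra $\mathcal A_\pm$ is generated by the directed family of type I factors associated with finitely many modes. A unital completely positive map from $M_n(\mathbb C)$ to $\mathcal A_\pm$ has the form $Y\mapsto V^*(Y\otimes1)V$, where $V$ is a finite isometric column with entries in $\mathcal A_\pm$. By Kaplansky's density theorem, $V$ is a strong-$*$ limit of contractions $V'$ with entries in these factors. We restore unitality by adding $Y_{00}(1-V'^*V')$.

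The quantity $\|\varrho^T\|_1$ does not increase under local channels \cite{vw}, and it is recovered in the limit from finite dimensional compressions. Hence $E_N$ is the supremum of \eqref{VW} over finite sets of modes. For each such set, \eqref{VW} equals $\int_1^\infty\#\{j:\lambda_j>\lambda\}\,d\lambda/\lambda$. The counting functions increase to $\ind(\Sigma-\lambda\Gamma)$, and \eqref{EN} follows by monotone convergence. The monotonicity of $N$ follows from $\Gamma\geq0$.
\end{proof}

We now separate variables. For $h>0$ we set
$$
\FF_h=B-\frac{Q_++\zeta Q_-}{1+\zeta},\qquad
p(\omega)=\frac{1+\zeta}{e^{-\pi\omega}+\zeta e^{\pi\omega}},
$$
$$
G_h(\zeta)=r^{2h}\int v_r(2r\omega)v_r(2r\omega)^T\,p\,w_h\,d\omega .
$$
Let $N_h(\zeta)$ be the number of eigenvalues of $G_h(\zeta)$ larger than one.

\begin{lemma}\label{sectors}
We have $\ind\FF_h=N_h(\zeta)$ on $C_c^\infty(-r,r)$, and
$$
N(\zeta)=\sum_{\ell=0}^\infty n_\ell\,N_{\Delta+\ell}(\zeta),
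$$
where $n_\ell$ is the dimension of the space of harmonic polynomials on $\rr^D$ which are homogeneous of degree $\ell$.
\end{lemma}
\begin{proof}
By Lemma \ref{diag},
$$
\FF_h(f)=\|\mathcal T\xi\|^2-\int|\xi|^2\frac{w_h}p\,d\omega,\qquad
\mathcal T\xi=r^h\int\xi\,v_r(2r\omega)\,w_h\,d\omega .
$$
The weight $w_h/p$ is polynomially bounded, so the functions $\xi$ are dense in $L^2(w_h/p)$. On this space $\mathcal T\mathcal T^*=G_h(\zeta)$, and the first claim follows.

Let $Y$ run over a real orthogonal basis of homogeneous harmonic polynomials, and let $\ell$ denote the degree of $Y$. Put
$$
\phi_{\pm,Y}(t)=Y(\nabla)\phi_\pm(t,\mathbf x)\big|_{\mathbf x=0}.
$$
Smeared in $t\in(-r,r)$, these operators are limits of fields smeared in $\OO_r$. Conversely, let $g\in C_c^\infty(\OO_r)$. The vectors $\phi_\pm(g)\Omega$ and $\phi_\pm(g)^*\Omega$ depend only on the function
$$
(E,\mathbf n)\mapsto\int g(t,\mathbf x)e^{iE(t-\mathbf n\cdot\mathbf x)}dt\,d\mathbf x,\qquad E\in\rr,\ |\mathbf n|=1 .
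$$
Its coefficient along $Y(\mathbf n)$ is entire in $E$ of type less than $r$, decreases rapidly on $\rr$, and vanishes to order $\ell$ at the origin. By the Paley--Wiener theorem it is $(-iE)^\ell$ times the transform of some $g_Y\in C_c^\infty(-r,r)$. Thus $\phi_\pm(g)=\sum_Y\phi_{\pm,Y}(g_Y)$, with convergence in the norm given by $\Gamma$.

At the origin, $Y(\nabla)$ annihilates every multiple of $|\mathbf x|^2$. Modulo multiples of $|\mathbf x|^2$ and $|\mathbf y|^2$, the two-point functions in Lemma \ref{conf} are $(\alpha-2\mathbf x\cdot\mathbf y)^{-\Delta}$. Here $\alpha=[i(t-t')+0]^2$ within one region, and $\alpha=(1+tt')^2$ between the regions. Expanding in $\mathbf x\cdot\mathbf y$, we see that distinct $Y$ are uncorrelated. We also see that, up to a common positive constant, the two-point functions of $\phi_{\pm,Y}$ are
$$
[i(t-t')+0]^{-2h}\quad\text{and}\quad(1+tt')^{-2h},\qquad h=\Delta+\ell .
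$$
Indices do not change under completion, so we may compute separately for each $Y$.

Let $X=\phi_{+,Y}(f)+\phi_{-,Y}(\check g)$, where $\check g(t)=g(-t)$. Since $Q_\pm(\check g)=Q_\mp(g)$, we obtain
\begin{align*}
\Gamma(X)&=(Q_++Q_-)(f)+(Q_++Q_-)(g)+4\operatorname{Re}B(f,g),\\
\Sigma(X)&=(Q_--Q_+)(f)+(Q_--Q_+)(g).
\end{align*}
In terms of $f_1=(f+g)/\sqrt2$ and $f_2=(f-g)/\sqrt2$, this gives
\begin{equation}\label{split}
\Sigma-\lambda\Gamma=2\lambda\FF_h(f_2)-\big[(\lambda+1)Q_++(\lambda-1)Q_-+2\lambda B\big](f_1).
\end{equation}
The form in brackets is nonnegative, so the index of \eqref{split} is $\ind\FF_h$.
\end{proof}

The next estimate controls all angular momenta at once.

\begin{lemma}\label{trace}
For $h\geq1/2$ and $0<\zeta<1$ we have $N_h(\zeta)\le\tr G_h(\zeta)\le6\,\zeta^{-4r}\,9^{-h}$.
\end{lemma}
\begin{proof}
Since $k!\le(2h)_k$, the bound \eqref{E} and Cauchy's estimates give
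$$
\|v_r(2r\omega)\|^2\le\tfrac43(1-4r^2)^{-2h}e^{12r|\omega|}.
$$
For $\theta\in[0,1]$ we have $p(\omega)\le2\zeta^{-\theta}e^{(1-2\theta)\pi\omega}$, and we choose $\theta=10r/\pi\le4r$. By \eqref{sech} at imaginary $s$,
$$
\int e^{12r|\omega|+(\pi-20r)\omega}w_h\,d\omega\le(\sin4r)^{-2h}+(\sin16r)^{-2h}\le2(\sin4r)^{-2h}.
$$
The statement follows because $(1-4r^2)\sin4r\geq3r$ for $r\le1/20$.
\end{proof}

\begin{lemma}\label{limit}
Fix $h\geq1/2$ and let $\zeta=e^{-\pi a/r}$. Then $\|G_h(\zeta)-M_h(a)\|=o(r)$ as $r\to0$, uniformly for $a$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $\omega_0=a/2r$ and $n(\omega)=(1+e^{2\pi(\omega-\omega_0)})^{-1}$, so that $p=(1+\zeta)e^{\pi\omega}n$. The factor $1+\zeta$ is negligible. By \eqref{v}, replacing $v_r$ by $v_0$ in $G_h(\zeta)$ produces an error $O(r^2)$.

We now insert \eqref{stirling}. If $h>1/2$, the term $\varepsilon_h$ contributes at most
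$$
Cr^{2h}\Big(1+\int_1^{1/r}\omega^{2h-3}d\omega\Big)=o(r).
$$
If $h=1/2$, then $\varepsilon_h(\omega)=\tanh\pi\omega-\operatorname{sgn}\omega$ is odd and decays exponentially. The value of $v_0v_0^T$ at the origin then gives no contribution, and the error is $O(r^2)$.

What remains is $\int_0^\infty v_0v_0^T\,n(u/2r)\,d\mu(u)$. The function $n(u/2r)-\mathbf 1_{u<a}$ is odd about $u=a$ and decays exponentially at scale $r$. Hence this integral is $M_h(a)+O(r^2)$.
\end{proof}

\begin{theorem}\label{free}
For the free massless scalar field in $D\geq2$ space dimensions,
$$
E_N=(2+o(1))\exp\big(-\pi a_{(D-1)/2}\,L/R\big)\qquad\text{as }L\to\infty .
$$
\end{theorem}
\begin{proof}
The largest eigenvalue of $M_\Delta(a_\Delta)$ is simple. We can therefore choose $b\in(a_\Delta,a_{\Delta+1})$ such that the second eigenvalue of $M_\Delta(b)$ is less than one. Let $\zeta'=e^{-\pi b/r}$, so that $\zeta'^{-4r}=e^{4\pi b}$.

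By Lemma \ref{trace}, $N_{\Delta+\ell}(\zeta')=0$ for all $\ell$ beyond a bound which does not depend on $r$. Lemma \ref{limit} applies to the finitely many remaining values of $\ell$. It shows that, for small $r$,
$$
N(\zeta')=N_\Delta(\zeta')=1 .
$$
Hence there is $\zeta_1\geq\zeta'$ such that $N=1$ on $(\zeta',\zeta_1)$ and $N=0$ on $(\zeta_1,1)$.

Fix $\delta>0$. By \eqref{mono}, the numbers $\|M_\Delta(a_\Delta\pm\delta r)\|$ lie on opposite sides of one, at a distance of order $\delta r$. Lemma \ref{limit} then shows that $\zeta_1$ lies between $e^{-\pi a_\Delta/r-\pi\delta}$ and $e^{-\pi a_\Delta/r+\pi\delta}$ for small $r$. Since $\delta$ is arbitrary,
$$
\zeta_1=(1+o(1))e^{-\pi a_\Delta/r}.
$$

Finally, $n_\ell$ grows polynomially, so Lemmas \ref{sectors} and \ref{trace} give $N(\zeta)\le C\zeta^{-4r}$. The interval $(0,\zeta')$ therefore contributes $O(\zeta')=o(\zeta_1)$ to \eqref{EN}. Thus $E_N=(2+o(1))\zeta_1$, and we conclude by \eqref{r}.
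\end{proof}

\begin{remark}{\rm
Theorem \ref{free} shows that the exponent in Theorem \ref{lower} is attained when $\Delta=(D-1)/2$. It also bounds the distillable entanglement of the free field from above. The sector $h=1$ is the chiral current studied in \cite{ahrt}.}
\end{remark}

\section{The free field in one space dimension}

For $D=1$ the massless field has an infrared divergence. As in the lattice computations \cite{mrpr}, we regard it as a limit of massive fields.

\begin{definition}\label{def1}
Take finitely many modes in each interval, that is, smeared time zero fields and momenta. Compute \eqref{VW} in the vacuum of mass $m$, and let $m\to0$. We define $E_N$ as the supremum of these limits over all choices of modes.
\end{definition}

Up to normalization, the massive two-point function is
$$
-\tfrac12\log(x-y)^2+\Lambda_m+o(1),\qquad\Lambda_m\to+\infty .
$$
In the limit, the nonzero eigenvalues in \eqref{VW} are therefore those of the forms restricted to the {\em neutral} operators $X$. These are the operators which are unchanged when a constant is added to the field. Thus \eqref{EN} holds, with the index taken on the neutral operators.

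On neutral operators, the terms $\log J(x)+\log J(y)$ produced by the maps $\kappa_\pm$ cancel as well. By d'Alembert's formula there are just two sectors, $Y=1$ and $Y=\mathbf x$. The second has $h=1$. In the first, each power $\alpha^{-h}$ is replaced by
$$
-\tfrac12\log\alpha=\lim_{h\to0}\frac{\alpha^{-h}-1}{2h}.
$$
So \eqref{split} holds in the first sector with $\FF_0=\lim_{h\to0}\FF_h/2h$, and neutrality means $\int f_1=0$.

If $\int f=0$, then $f=g'$ with $g\in C_c^\infty(-r,r)$. Two integrations by parts show that the logarithmic forms of $f$ are the forms of $g$ with $h=1$. Hence $f_1$ again contributes nothing to the index, and $\FF_0(g')=\FF_1(g)$. It follows that
\begin{equation}\label{N1}
N(\zeta)=\ind\FF_0+N_1(\zeta),\qquad\ind\FF_0\le1+N_1(\zeta).
\end{equation}

From now on, $v_r$ and $v_0$ refer to $h=1$, and $\gamma$ is Euler's constant. For $0<a<a_1$ we set
$$
q(a)=\int_0^av_0(u)\,du,\qquad
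S(a)=\log a+\gamma+\big\langle q(a),(1-M_1(a))^{-1}q(a)\big\rangle .
$$
The entries of $q$ and $M_1$ are positive and increasing, so $S'(a)\geq1/a$. Moreover $S(0^+)=-\infty$. We have $0.45<a_1$, since $\tr M_1(0.45)<1$. Keeping only the first entries of $q$ and $M_1$, we find
$$
S(0.45)\geq\log0.45+\gamma+\frac{0.45^2}{1-0.45^2/2}>0.004 .
$$
Hence $S$ has a unique zero $a_0$, and $a_0<0.45<\sqrt2/\pi$.

\begin{lemma}\label{schur}
Let $\zeta=e^{-\pi a/r}$. Uniformly for $a$ in compact subsets of $(0,a_1)$,
$$
\sup\Big\{\FF_0(f):\int f=1\Big\}=S(a)+o(r).
$$
\end{lemma}
\begin{proof}
We first keep $r$, $\zeta$ and $\psi$ fixed in Lemma \ref{diag}, and let $h\to0$. The condition $\int f=1$ becomes $\xi(0)=1$, and we also have $p(0)=1$. The densities $w_h$ have mass one, and $w_h/2h\to w_0=(2\omega\sinh\pi\omega)^{-1}$ for $\omega\neq0$. For the smooth functions $\varphi$ which occur below, it follows that
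$$
\int\varphi\,w_h\,d\omega=\varphi(0)+2h\ \pv\int(\varphi-\varphi(0))\,w_0\,d\omega+o(h).
$$

Let $g_k^h(\omega)$ be the $k$-th Taylor coefficient of $(1+z^2)^{-h}e^{2\omega\arctan z}$. By \eqref{sech}, $\int g_k^hw_h\,d\omega=0$ for $k\geq1$, so in these terms of \eqref{B} we may replace $\xi$ by $\xi-1$. Differentiation in $z$ gives $kg_k^0=2\omega g_{k-1}^1$, and $k!/(2h)_k\sim k/2h$. The series for $B$ converges geometrically, uniformly in $h$. Hence the terms with $k\geq1$ contribute to $\FF_0$ the amount
$$
\Big\|r\int\frac{\xi-1}{\sinh\pi\omega}\,v_r(2r\omega)\,d\omega\Big\|^2 .
$$
The term $k=0$ of $B$, together with $-\int|\xi|^2w_h/p$, contributes
$$
\log r+\pv\int\Big(2\operatorname{Re}\xi-1-\frac{|\xi|^2}p\Big)w_0\,d\omega
=\log r+\pv\int\Big(p-1-\frac{|\xi-p|^2}p\Big)w_0\,d\omega .
$$

Put $\eta=(\xi-p)/2\omega$ and observe that $w_1=4\omega^2w_0$. With $\mathcal T$ as in the proof of Lemma \ref{sectors}, for $h=1$, we obtain
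$$
\FF_0(f)=\log r+c_r+\|q_r+\mathcal T\eta\|^2-\int|\eta|^2\frac{w_1}p\,d\omega,
$$
where
$$
c_r=\pv\int\frac{p-1}{\sinh\pi\omega}\frac{d\omega}{2\omega},\qquad
q_r=r\int\frac{p-1}{\sinh\pi\omega}\,v_r(2r\omega)\,d\omega .
$$
The functions $\eta$ are dense in $L^2(w_1/p)$. By Lemma \ref{limit}, $\|G_1(\zeta)\|<1$ for small $r$. The supremum in the statement is therefore
\begin{equation}\label{sup}
\log r+c_r+\big\langle q_r,(1-G_1(\zeta))^{-1}q_r\big\rangle .
\end{equation}

With $n$ and $\omega_0$ as in Lemma \ref{limit}, we have the identity
$$
\frac{p-1}{\sinh\pi\omega}=\Big(1+\tanh\frac{\pi\omega}2\Big)(1-\zeta e^{\pi\omega})\,n(\omega).
$$
The term $\zeta e^{\pi\omega}n\le\sqrt\zeta\,e^{-\pi|\omega-\omega_0|}$ is negligible. Both $n-\mathbf 1_{\omega<\omega_0}$ and $\tanh(\pi\omega/2)-\operatorname{sgn}\omega$ decay exponentially, and they are odd about $\omega_0$ and $0$ respectively. Arguing as in Lemma \ref{limit}, we get $q_r=q(a)+O(r^2)$ and
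$$
c_r=\int_0^{\omega_0}\frac{\tanh(\pi\omega/2)}\omega\,d\omega+O(r^2)=\log(2\omega_0)+\gamma+O(r^2).
$$
In the last step we used the classical formula
$$
\int_0^X\frac{\tanh y}y\,dy=\log\frac{4e^\gamma X}\pi+O(e^{-2X}).
$$
Since $2r\omega_0=a$, the statement follows from \eqref{sup} and Lemma \ref{limit}.
\end{proof}

\begin{theorem}
For the free massless scalar field in one space dimension,
$$
E_N=(2+o(1))\exp(-\pi a_0L/R)\qquad\text{as }L\to\infty .
$$
In particular, $\beta_1=2\pi a_0<2\sqrt2$.
\end{theorem}
\begin{proof}
Choose $b\in(a_0,a_1)$ and let $\zeta'=e^{-\pi b/r}$. For small $r$ and $\zeta\geq\zeta'$, Lemma \ref{limit} and \eqref{N1} give $N_1(\zeta)=0$ and $N(\zeta)\le1$. In this range $\FF_0(f)\le0$ whenever $\int f=0$. Hence $N(\zeta)=1$ exactly when $\FF_0(f)>0$ for some $f$ with $\int f=1$.

We have $S(a_0)=0$ and $S'\geq1/a$. Applying Lemma \ref{schur} at $a=a_0\pm\delta r$, with $\delta>0$ arbitrary, we see that $N$ drops from one to zero at
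$$
\zeta_1=(1+o(1))e^{-\pi a_0/r}.
$$
By \eqref{N1} and Lemma \ref{trace}, $N(\zeta)\le C\zeta^{-4r}$, so the interval $(0,\zeta')$ contributes $O(\zeta')=o(\zeta_1)$ to \eqref{EN}. Thus $E_N=(2+o(1))\zeta_1$, and \eqref{r} concludes the proof.
\end{proof}

\end{document}
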